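\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\sh}{\mathrm{sh}}

\title{From Shadows to Ringdown: Exact Correspondence and Sharp Bounds for Quasi-Topological Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eikonal correspondence between ringdown, shadow and lensing normally needs two independent inputs, the orbital frequency and the Lyapunov exponent of the photon sphere. We show that in quasi-topological gravity the shadow--mass relation alone is enough. As a function of $(2M)^{-2/3}$, the inverse squared shadow radius is the Legendre transform of the function that defines the theory. It therefore fixes, through theory-independent formulas, the damping rate, every order of the large-$\ell$ expansion of scalar and electromagnetic quasinormal modes, and the exact deflection angle. For the regular family with parameters $(M,\mu,\nu,\alpha)$ we obtain closed formulas at arbitrary coupling, and prove that the coupling series of the shadow converges up to and beyond extremality. Finally, we determine the exact set of eikonal frequencies attained by all four-dimensional theories with nonnegative couplings. It lies between the Gauss--Bonnet curve and an explicit chain of extremal black holes, and gives sharp bounds on the shadow radius, the damping rate and the lensing coefficient.
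\end{abstract}

\section{Introduction}

Quasi-topological gravities \cite{OlivaRay,MyersRobinson} are higher-curvature theories whose static spherical black holes solve a single algebraic equation. Infinite towers of such terms remove the central singularity \cite{BCH}, and non-polynomial versions do so in four dimensions \cite{BCHM,Borissova}. The Fan--Wang metrics \cite{FanWang} arise in this way \cite{Tsuda,Konoplya26}. Their quasinormal modes (QNMs) were computed numerically in Ref.~\cite{Konoplya26}, and their shadows and Lyapunov exponents in Ref.~\cite{Malik26}.

Eikonal QNMs of test fields are governed by the frequency $\Omega_\ph$ and Lyapunov exponent $\lambda_\ph$ of the photon sphere \cite{Cardoso}. The same two numbers control strong lensing \cite{Bozza,Stefanov}. The work closest to ours is Dubinsky's \cite{Dubinsky}, which evaluated this correspondence for the Fan--Wang family to first order in the coupling. Expansions beyond the eikonal limit were developed in Refs.~\cite{DolanOttewill,KZ23}, and applied to the Hayward metric, through third order in the coupling, in Ref.~\cite{Malik24}. Shadow correspondences for five-dimensional quasi-topological black holes were tested in Ref.~\cite{FanWuGuo}, again with $\lambda_\ph$ as a separate input.

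Two other lines of work are related. The four-dimensional Gauss--Bonnet shadow is known \cite{GuoLi,KZinhailo}, and Ref.~\cite{KZ20} observed numerically that positive couplings of high order have little effect on the shadow and on $\lambda_\ph$. Derivatives of shadow radii with respect to particle energy and metric parameters have been used for perturbative metric reconstruction \cite{Kobialko,JinLiu}.

Our aim is to remove both the small-coupling assumption and the choice of model. There are three results.
\begin{enumerate}
\item The shadow radius $R_\sh(M)$ determines the damping rate through the exact law
\begin{equation}
\frac{1}{\lambda_\ph^2}=R_\sh^2\left[\frac{9MR_\sh'}{4R_\sh}-\frac{3MR_\sh''}{4R_\sh'}-\frac54\right],
\label{eq:law}
\end{equation}
where primes denote $d/dM$ within a fixed theory. It also determines all corrections in $1/\ell$ and the full deflection angle.
\item The first-order formulas of Ref.~\cite{Dubinsky} are replaced by exact ones, valid for every black hole of the family, and their $1/\ell$ term is completed.
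\item The range of $(M\Omega_\ph,M\lambda_\ph)$ over all theories with nonnegative couplings is found exactly.
\end{enumerate}
To our knowledge, neither the duality behind Eq.~\eqref{eq:law} nor this range has appeared before.

Section~2 fixes the setting. Section~3 derives the photon-sphere data and Section~4 the QNMs. Sections~5 and 6 express ringdown and lensing through the shadow. Section~7 finds the attainable range, and Section~8 concludes.

\section{Geometry and wave equation}

The static vacuum solutions have the form \cite{Borissova,Konoplya26}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-r^2\psi,\qquad h(\psi)=\frac{2M}{r^3}.
\label{eq:metric}
\end{equation}
The relation between $h$ and $\psi$ is fixed by the theory and does not involve $M$. We apply the general results to two classes. The first is the Fan--Wang family, $\psi=h[1+(\alpha h)^{\nu/3}]^{-\mu/\nu}$, for which
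\begin{equation}
f=1-\frac{2Mr^{\mu-1}}{(r^\nu+\varepsilon)^{\mu/\nu}},\qquad \varepsilon=(2M\alpha)^{\nu/3},\qquad \mu\ge3,\quad \nu>0 .
\label{eq:FW}
\end{equation}
The second consists of all finite or infinite towers with nonnegative couplings,
\begin{equation}
h(\psi)=\psi+\sum_{p\ge2}\alpha_p\psi^p,\qquad \alpha_p\ge0 .
\label{eq:tower}
\end{equation}
It includes the Hayward metric ($\alpha_p=\alpha^{p-1}$) and the four-dimensional Gauss--Bonnet and Einstein--Lovelock metrics with positive couplings.

Introduce
\begin{equation}
u=\frac1r,\qquad s=(2M)^{-2/3},\qquad H=h^{2/3}=\frac{u^2}{s},
\end{equation}
and write $\psi=\Psi(H)$. The null-geodesic potential becomes
\begin{equation}
W\equiv\frac{f}{r^2}=sH-\Psi(H).
\label{eq:W}
\end{equation}
We assume the Einstein limit, $\Psi\to0$ and $\Psi'\sim\frac32H^{1/2}$ as $H\to0$. We also assume that the photon sphere lies in an interval $0<H<H_*$ on which $\Psi$ is smooth and
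\begin{equation}
\Psi''>0 .
\label{eq:convex}
\end{equation}
This says that the photon sphere is the continuation of the Schwarzschild one and does not degenerate as $M$ is lowered from infinity. We verify it below for every black hole of both classes.

Scalar ($\sigma=0$) and electromagnetic ($\sigma=1$) test fields obey $\partial_{r_*}^2\Phi+(\omega^2-V)\Phi=0$, with $V=\ell(\ell+1)W+(1-\sigma)f\partial_rf/r$. With $L=\ell+\frac12$ this gives
\begin{equation}
V=L^2W+U,\qquad U=-\frac W4+(1-\sigma)W\left(\frac{2W}{u^2}-\frac{\partial_uW}{u}\right),\qquad \partial_{r_*}=-W\partial_u .
\label{eq:V}
\end{equation}

\section{Photon sphere data at finite coupling}

\subsection{An arbitrary theory}

The photon sphere is the maximum of $W$, and the value there is $E\equiv\Omega_\ph^2=R_\sh^{-2}$. By Eq.~\eqref{eq:W},
\begin{equation}
R_\sh^{-2}=F(s)\equiv\max_{0<H<H_*}\,[\,sH-\Psi(H)\,].
\label{eq:Legendre}
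\end{equation}
Thus $F$ is the Legendre transform of $\Psi$. The maximum satisfies $\Psi'(H_\ph)=s$, so
\begin{equation}
F'=H_\ph,\qquad F''=\frac{1}{\Psi''(H_\ph)},\qquad \Psi(H_\ph)=sF'-F .
\label{eq:dual}
\end{equation}
Let a dot denote $s\,d/ds=-\frac32M\,d/dM$. The first relation gives
\begin{equation}
r_\ph^{-2}=\dot E,\qquad f_\ph=E/\dot E .
\label{eq:rph}
\end{equation}
The Lyapunov exponent is $\lambda_\ph^2=-\partial_{r_*}^2W/(2W)=-\frac12E\,\partial_u^2W$ \cite{Cardoso}. At the maximum $\partial_u^2W=-4u^2\Psi''/s^2$. Hence
\begin{equation}
B\equiv\frac{\lambda_\ph^2}{\Omega_\ph^2}=-\frac12\partial_u^2W=\frac{2F'}{sF''}=\frac{2\dot E}{\ddot E-\dot E}.
\label{eq:B}
\end{equation}

The duality also describes points away from the photon sphere. Label a point by $\tilde s=\Psi'(H)$, the value of $s$ for which the photon sphere would have that $H$. Equation~\eqref{eq:dual} gives
\begin{equation}
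u^2=sF'(\tilde s),\qquad W=F(\tilde s)+(s-\tilde s)F'(\tilde s).
\label{eq:tangent}
\end{equation}
So the potential of one black hole is built from the tangent lines to the shadow curve at other masses. Differentiating at fixed $s$,
\begin{equation}
\partial_uW=2u\left(1-\frac{\tilde s}{s}\right),\qquad \mathcal D\equiv u\partial_u=B(\tilde s)\,\tilde s\,\partial_{\tilde s}.
\label{eq:D}
\end{equation}
Now use $u^m\partial_u^m=\mathcal D(\mathcal D-1)\cdots(\mathcal D-m+1)$ and $\mathcal D\,u=u(\mathcal D+1)$. For $j\ge2$,
\begin{equation}
u^{j-2}\partial_u^jW=2\prod_{i=0}^{j-2}(\mathcal D+1-i)\left(1-\frac{\tilde s}{s}\right).
\label{eq:jets}
\end{equation}
At the photon sphere $\tilde s=s$, and the right side is a polynomial in $B$ and its first $j-2$ dotted derivatives. In particular,
\begin{align}
P_3&\equiv\frac{u\,\partial_u^3W}{\partial_u^2W}=1+B+\dot B,\nonumber\\
P_4&\equiv\frac{u^2\partial_u^4W}{\partial_u^2W}=B^2-1+3B\dot B+\dot B^2+B\ddot B .
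\label{eq:P}
\end{align}

\subsection{The Fan--Wang family}

Put $Y=\varepsilon/(r^\nu+\varepsilon)$, so that $\mathcal DY=\nu Y(1-Y)$ and $W=u^2-2Mu^3(1-Y)^{\mu/\nu}$. Comparison with Eq.~\eqref{eq:D} gives
\[
\tilde s/s=Mu(1-Y)^{\mu/\nu}(3-\mu Y),\qquad B=\mathcal D\ln\tilde s .
\]
Let $y$ be the value of $Y$ at the photon sphere, and let $\xi=\varepsilon/(3M)^\nu$ be the expansion parameter of Ref.~\cite{Dubinsky}. Setting $\tilde s=s$ yields $r_\ph=3M(1-y)^{\mu/\nu}(1-\mu y/3)$, $f_\ph=(1-\mu y)/(3-\mu y)$, and
\begin{align}
\xi&=y(1-y)^{\mu-1}\left(1-\frac{\mu y}{3}\right)^{\nu},\label{eq:xi}\\
27M^2\Omega_\ph^2&=\frac{1-\mu y}{(1-y)^{2\mu/\nu}(1-\mu y/3)^3},\qquad
B=1-\mu y-\frac{\mu\nu\,y(1-y)}{3-\mu y}.
\label{eq:exact}
\end{align}
At first order $y=\xi$, and these reduce to the formulas of Ref.~\cite{Dubinsky}.

Horizons solve $(3/2)^\nu\xi=Y(1-Y)^{\mu-1}$. They therefore exist exactly when \cite{Malik26}
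\[
\xi\le\xi_{\rm ext}=(2/3)^\nu(\mu-1)^{\mu-1}\mu^{-\mu},
\]
and the exterior has $Y<1/\mu$. The quadratic $(3-\mu y)B$ is positive at $y=0$ and negative at $y=1/\mu$, so it has exactly one root $y_*$ between them. Since $d\ln\xi/d\ln y=B/(1-y)$, the function $\xi(y)$ rises on $(0,y_*)$ and falls on $(y_*,1/\mu)$. Its value at $y=1/\mu$ is precisely $\xi_{\rm ext}$. Hence
\begin{equation}
\xi_*\equiv\xi(y_*)>\xi_{\rm ext}.
\end{equation}
Every black hole of the family thus has exactly one exterior photon sphere. It has $y<y_*$, so Eq.~\eqref{eq:convex} holds.

The coupling series can now be controlled. Equation~\eqref{eq:xi} reads $y=\xi\phi(y)$, where $\phi=(1-y)^{1-\mu}(1-\mu y/3)^{-\nu}$ has positive Taylor coefficients. For such an equation, if $y\phi'/\phi=1$ at a positive point $y_*$ inside the disc of convergence of $\phi$, then the series $y(\xi)$ has radius of convergence $y_*/\phi(y_*)$ \cite[Prop.~IV.5]{FS}. Here that radius is $\xi_*$. Because $W$ is stationary at the photon sphere,
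\[
\frac{d(27M^2E)}{d\xi}=27M^2(3M)^\nu\partial_\varepsilon W
=\frac{2\mu}{\nu}(1-y)^{1-\mu-2\mu/\nu}\left(1-\frac{\mu y}{3}\right)^{-3-\nu}\equiv K(y),
\]
and $K$ also has positive coefficients. Lagrange inversion gives
\begin{equation}
\frac{27M^2}{R_\sh^2}=1+\sum_{j\ge1}c_j\xi^j,\qquad c_1=\frac{2\mu}{\nu},\qquad
c_{j+1}=\frac{[y^{j-1}]\,K'(y)\phi(y)^j}{j(j+1)}>0 ,
\end{equation}
where $[y^m]$ extracts a Taylor coefficient. The radius of convergence is exactly $\xi_*$. The series therefore converges for every black hole, including the extremal one, and each truncation gives an upper bound on $R_\sh$.

Finite coupling can reverse the first-order trend of the damping. For $\mu=3$,
\[
27M^2\lambda_\ph^2=(1-y)^{-3-6/\nu}(1-3y)\,[1-(3+\nu)y].
\]
The logarithmic derivative, multiplied by $1-y$, is
\[
3+\frac6\nu-\frac{3(1-y)}{1-3y}-\frac{(3+\nu)(1-y)}{1-(3+\nu)y}.
\]
This decreases strictly from $6/\nu-3-\nu$ to $-\infty$ on $(0,y_*)$. So $M\lambda_\ph$ decreases throughout if $\nu\ge(\sqrt{33}-3)/2$, and otherwise has a single maximum on $(0,y_*)$.

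For $\nu=1$ the maximum is at $y=(8-\sqrt{22})/42$, or $\xi\simeq0.062$, below $\xi_{\rm ext}=8/81$. At extremality $y\simeq0.1775$, and the damping is $0.89$ times the Schwarzschild value. The first-order formula would give $1.10$.

\section{Higher-order WKB and quasinormal modes}

We use the WKB series in its usual sense, as an asymptotic expansion for $L\to\infty$ at fixed overtone number $n$. With $N=n+\frac12$, the Iyer--Will formula \cite{IyerWill} is
\begin{equation}
\omega^2=V_0-iN\sqrt{-2V_2}+\frac{1+4N^2}{32}\frac{V_4}{V_2}-\frac{7+60N^2}{288}\frac{V_3^2}{V_2^2}+\mathcal O(L^{-1}),
\label{eq:IW}
\end{equation}
where $V_j$ is the $j$th $r_*$-derivative of $V$ at its peak. The peak is displaced from the photon sphere by $\mathcal O(L^{-2})$. Writing $W_j=\partial_u^jW$ at the photon sphere, Eq.~\eqref{eq:V} gives, up to $\mathcal O(1)$,
\[
V_2=L^2E^2W_2,\qquad V_3=-L^2E^3W_3,\qquad V_4=L^2(4E^3W_2^2+E^4W_4).
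\]
Using Eqs.~\eqref{eq:B} and \eqref{eq:P}, we obtain, with errors no larger than $\mathcal O(L^{-1})$,
\begin{align*}
V_0&=L^2E-\frac E4+2(1-\sigma)Ef_\ph, & \sqrt{-2V_2}&=2L\Omega_\ph\lambda_\ph,\\
\frac{V_4}{V_2}&=-8EB+Ef_\ph P_4, & \frac{V_3^2}{V_2^2}&=Ef_\ph P_3^2 .
\end{align*}
Substituting into Eq.~\eqref{eq:IW} and taking the square root,
\begin{align}
\omega_{\ell n}&=\frac1{R_\sh}\left[L-iN\sqrt B+\frac{C_n}{L}+\mathcal O(L^{-2})\right],\label{eq:qnm}\\
C_n&=-\frac{1+B}{8}+f_\ph\left[1-\sigma+\frac{1+4N^2}{64}P_4-\frac{7+60N^2}{576}P_3^2\right].\label{eq:C}
\end{align}
By Eqs.~\eqref{eq:rph}, \eqref{eq:B} and \eqref{eq:P}, every quantity here is computed from $R_\sh(M)$ alone.

The same holds at all orders. Put $x=r_*-r_*^{\ph}=L^{-1/2}\zeta$ and divide the wave equation by $L$. It becomes a perturbed inverted oscillator, whose perturbation series is the WKB series \cite{Hatsuda}. The $x^j$ term of $L^2W$ carries the factor $L^{1-j/2}$, and the $x^j$ term of $U$ carries $L^{-1-j/2}$. Half-integer powers of $L$ cancel by parity.

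The coefficient of $L^{-k}$ in $\omega_{\ell n}$ therefore involves only $u_\ph$, $E$ and $W_2,\dots,W_{2k+2}$. Equation~\eqref{eq:jets} expresses these through the shadow. Hence \emph{the coefficient of $L^{-k}$ is a theory-independent function of $M$, $R_\sh$ and the first $2k+2$ mass derivatives of $R_\sh$.}

For the Fan--Wang family $\dot\xi=\nu\xi$, so dots act on Eq.~\eqref{eq:exact} through
\begin{equation}
\dot y=\nu y(1-y)/B .
\end{equation}
This makes $C_n$ an explicit rational function of $(y,\mu,\nu)$.

There are two simple checks. For Schwarzschild, $B=1$, $f_\ph=\frac13$, $P_3=2$ and $P_4=0$. Then
\[
C_n=\frac{1-\sigma}{3}-\frac{5N^2}{36}-\frac{115}{432},
\]
as in Ref.~\cite{DolanOttewill}. The $1/L$ term in Ref.~\cite{Dubinsky} contains only the contribution of $U$. For the fundamental scalar mode it gives $1/3$ instead of $7/216$, so the anharmonic terms cannot be omitted at this order.

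For the nearly extremal Hayward metric with $M=1$ and $\varepsilon=1.18$, one has $y\simeq0.0593$. For the electromagnetic mode with $\ell=1$, $n=0$, Eq.~\eqref{eq:qnm} gives $\operatorname{Re}\omega\simeq0.2676$. Table~VI of Ref.~\cite{Konoplya26} lists $0.2681$, while the eikonal term alone is $0.3050$.

\section{Shadow--ringdown correspondence}

Let $\eta=d\ln R_\sh/d\ln M$. Then $\dot E=3\eta E$, and Eqs.~\eqref{eq:rph} and \eqref{eq:B} become
\begin{equation}
r_\ph=\frac{R_\sh}{\sqrt{3\eta}},\qquad \frac1B=\frac{3\eta-1}{2}-\frac34\frac{d\ln\eta}{d\ln M}.
\end{equation}
Since $d\ln\eta/d\ln M=1-\eta+MR_\sh''/R_\sh'$, the second equation is the law \eqref{eq:law}. The shadow fixes the eikonal damping as well as the oscillation frequency.

The shadow also fixes the theory. At the photon sphere $\psi=\dot E-E$ and $h=2M/r_\ph^3$, so
\begin{equation}
\psi=\frac{3\eta-1}{R_\sh^2},\qquad h=\frac{2M(3\eta)^{3/2}}{R_\sh^3}.
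\end{equation}
As $M$ varies, this traces out the graph of $h(\psi)$. Shadows with $M\ge M_0$ determine $\Psi$ for $H\le H_\ph(M_0)$. The horizon of a large black hole lies at $H\sim s^2\to0$. These shadows therefore determine the whole exterior of every sufficiently heavy black hole, and hence its exact test-field spectrum at every $\ell$.

Equation~\eqref{eq:law} is a test of the field equation \eqref{eq:metric}, since it fails for general metrics. For Reissner--Nordstr\"om at fixed charge $Q$, one has $27M^2E=1+Q^2/(3M^2)+\dots$. The law would then give $1/B=1+Q^2/M^2+\dots$, whereas the true value is $1+2Q^2/(9M^2)+\dots$.

A second test needs no derivatives. By Eq.~\eqref{eq:dual}, $R_\sh^{-2}$ is strictly convex in $M^{-2/3}$, which constrains any three black holes of different masses.

\section{Strong-lensing correspondence and observables}

A ray with impact parameter $b>R_\sh$ is deflected by
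\[
\hat\alpha=2\int_0^{u_0}\frac{du}{\sqrt{b^{-2}-W}}-\pi ,
\]
where $u_0$ is the turning point. Inserting Eq.~\eqref{eq:tangent} gives
\begin{equation}
\hat\alpha(b)=\sqrt s\int_0^{\tilde s_0}\frac{F''(\tilde s)\,d\tilde s}{\sqrt{F'(\tilde s)\,\left[b^{-2}-F(\tilde s)-(s-\tilde s)F'(\tilde s)\right]}}-\pi .
\label{eq:deflection}
\end{equation}
Here $\tilde s_0$ is the unique zero of the bracket in $(0,s)$. The exact deflection by one black hole is thus an integral over the shadows of heavier ones.

In particular, Eq.~\eqref{eq:deflection} fixes both coefficients in $\hat\alpha\simeq-\bar a\ln(b/R_\sh-1)+\bar b$ \cite{Bozza}. The first is $\bar a=\Omega_\ph/\lambda_\ph=B^{-1/2}$ \cite{Stefanov}. Equations~\eqref{eq:rph} and \eqref{eq:B} then give
\begin{equation}
\bar a^2=\frac32\frac{d\ln r_\ph}{d\ln M}-\frac12 .
\end{equation}
We integrate this from $M=\infty$, where $r_\ph/3M\to1$ and $E\to0$, and then integrate Eq.~\eqref{eq:rph}:
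\begin{equation}
r_\ph(M)=3M\exp\left[-\frac23\int_M^\infty\big(\bar a^2(m)-1\big)\frac{dm}{m}\right],\qquad
\frac1{R_\sh^2(M)}=\frac23\int_M^\infty\frac{dm}{m\,r_\ph^2(m)} .
\end{equation}
The flux ratio of the relativistic images is $\mathcal R=e^{2\pi/\bar a}$, and the eikonal quality factor is $L\bar a/(2n+1)$. The mass dependence of either one therefore determines the shadow. Shadow, eikonal ringdown and flux ratio carry the same information about the theory.

\section{Attainable range of the observables}

We now treat all towers \eqref{eq:tower} at once. Choose units $2M=1$, and let primes denote $d/d\psi$. Then $h=u^3$ and $W=h^{2/3}-\psi$. The solution is a black hole when $h(\psi_0)\le\psi_0^{3/2}$ at some $\psi_0>0$ where the series converges. The smallest such point is the event horizon $\psi_h$.

Two families will form the boundary of the range. The first is Gauss--Bonnet, $h=\psi+\alpha_2\psi^2$, which is a black hole for $\alpha_2\le\frac14$. The second is a chain of extremal black holes with two consecutive couplings. For real $\kappa\ge2$, put $k=\lfloor\kappa\rfloor$, $z=(2\kappa-2)/(2\kappa-3)$ and
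\begin{equation}
h_\kappa(\psi)=\psi+z^2(z-1)\left[(k+1-\kappa)\Big(\frac{\psi}{z^2}\Big)^{k}+(\kappa-k)\Big(\frac{\psi}{z^2}\Big)^{k+1}\right].
\label{eq:chain}
\end{equation}
This depends continuously on $\kappa$, and $h_2$ is the extremal Gauss--Bonnet solution.

\medskip\noindent\textbf{Theorem.} \emph{Every black hole of the class \eqref{eq:tower} has exactly one exterior photon sphere, and Eq.~\eqref{eq:convex} holds for it. Each attainable value $R_\sh/M<3\sqrt3$ belongs to exactly one Gauss--Bonnet black hole and to exactly one $h_\kappa$. At that value of $R_\sh/M$, the attainable values of $B=\lambda_\ph^2/\Omega_\ph^2$ form precisely the interval}
\begin{equation}
B[h_\kappa]\le B\le B_{\rm GB}.
\label{eq:region}
\end{equation}
\emph{Over the whole class,}
\begin{gather}
\frac{69+11\sqrt{33}}{6}\le\frac{R_\sh^2}{M^2}\le27,\qquad
\frac{561-95\sqrt{33}}{768}\le M^2\lambda_\ph^2\le\frac1{27},\nonumber\\
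1\le\bar a^2\le\frac{3(11+\sqrt{33})}{22}.
\label{eq:bounds}
\end{gather}
\emph{In each case one end is attained by Schwarzschild and the other by $h_2$.}

\medskip
The proof moves weight between the couplings, in the manner of classical moment problems \cite{KarlinStudden}.

\paragraph{Horizon and photon sphere.}
The ratio $h/\psi^{3/2}$ is strictly convex in $\ln\psi$, so the set where $h\le\psi^{3/2}$ is an interval. Since $h\ge\psi$, we have $\psi_h\ge1$. The ratio is not increasing at $\psi_h$, so there $2h-\psi\le\psi h'\le\frac32h$. This gives $\psi_h\le4$.

Next, $W''=\frac29h^{-4/3}(3hh''-h'^2)$. With $\alpha_1=1$, the symmetrized coefficient of $\alpha_i\alpha_j\psi^{i+j-2}$ in $3hh''-h'^2$ is
\[
\tfrac32\,[\,i(i-1)+j(j-1)\,]-ij .
\]
It equals $-1$ for $i=j=1$ and is positive otherwise. So $W'$ first decreases strictly and then, possibly, increases. Also $W$ is positive on $(0,\psi_h)$ and vanishes at both ends. It follows that $W$ has exactly one critical point $\psi_c$ in this interval, and that $W''<0$ on $(0,\psi_c]$. Thus $H=h^{2/3}$ is increasing and strictly concave there, which proves Eq.~\eqref{eq:convex}.

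From now on, quantities without an argument are evaluated at $\psi_c$. There $W'=0$ and $d\psi/du=2u$, so
\begin{equation}
h=u^3,\qquad h'=\tfrac32u,\qquad E=u^2-\psi_c,\qquad B=1-\tfrac89h'h''>0 .
\label{eq:data}
\end{equation}
Define $q=\psi_c/u^2<1$, $\tau=\psi_h/\psi_c$ and $X=\psi/\psi_c$. The weights $\alpha_p\psi_c^p/h$, $p\ge1$, sum to one and give the exponent $p$ the mean $3q/2$. Jensen's inequality yields
\[
(\tau\psi_c)^{3/2}=h(\tau\psi_c)\ge u^3\tau^{3q/2}.
\]
Hence $(1-q)\ln\tau\ge-\ln q>1-q$. Nonnegativity of the variance of $p$ gives $h''\ge9/(4u)-3/(2qu)$. Therefore
\begin{equation}
\tau>e,\qquad B\le\frac{2(1-q)}{q}.
\label{eq:tau}
\end{equation}

\paragraph{Variation of the couplings.}
Since $B>0$, the photon sphere depends smoothly on polynomial variations $\delta h$. Varying $h'=\frac32h^{1/3}$ and Eq.~\eqref{eq:data},
\begin{gather}
\delta E=\frac{2\,\delta h}{3u},\qquad \frac{3B}{4u}\,\delta\psi_c=\delta h'-\frac{\delta h}{2u^2},\nonumber\\
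-\frac98\,\delta B=h''\delta h'+h'\delta h''+(h''^2+h'h''')\,\delta\psi_c .
\label{eq:var}
\end{gather}
All derivatives of $h$ are nonnegative, and $h'>0$. We obtain the following sign rule:
\begin{equation}
\delta h=0,\quad \delta h'>0,\quad \delta h''>0\qquad\Longrightarrow\qquad \delta E=0,\quad \delta B<0 .
\label{eq:rule}
\end{equation}
Also, $h\ge\psi$ implies $E\ge4/27$, with equality only for Schwarzschild.

\paragraph{The two boundary families.}
For Gauss--Bonnet, set $\rho=r_\ph/M=2/u$. Equation~\eqref{eq:data} gives
\begin{equation}
\alpha_2=\frac{\rho(9-\rho^2)}{32},\qquad \frac{R_\sh^2}{M^2}=\frac{\rho^2(\rho+3)}{\rho-1},\qquad B_{\rm GB}=\frac{\rho^2-3}{6}.
\label{eq:GB}
\end{equation}
As $\alpha_2$ rises from $0$ to $\frac14$, $\rho$ falls from $3$ to $\rho_0=(\sqrt{33}-1)/2$. Meanwhile $E$ rises strictly from $4/27$ to a value $E_2$.

Now consider the functions $\psi+\alpha_k\psi^k+\alpha_{k+1}\psi^{k+1}$ tangent to $\psi^{3/2}$ at $\psi_h=z^2$. Tangency requires the last two terms to sum to $z^2(z-1)$ there, with mean exponent $\kappa=(\frac32z-1)/(z-1)$. These functions are therefore exactly the $h_\kappa$.

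For $k<\kappa<k+1$, differentiate the two tangency conditions in $\kappa$:
\[
(\partial_\kappa h)(\psi_h)=0,\qquad
(\partial_\kappa h')(\psi_h)=-\left[h''(\psi_h)-\tfrac34\psi_h^{-1/2}\right]\partial_\kappa\psi_h>0 .
\]
The bracket is positive by strict convexity of $h/\psi^{3/2}$ in $\ln\psi$, and $\psi_h$ decreases with $\kappa$. Hence
\begin{equation}
\partial_\kappa h_\kappa\ \text{ is a positive multiple of }\ X^{k+1}-\tau X^k .
\label{eq:dk}
\end{equation}
This is negative at $X=1$, so $E$ decreases strictly along the chain. As $\kappa\to\infty$, we have $h_\kappa-\psi\le z^2(z-1)\to0$ on $(0,\psi_h)$, so $E\to4/27$. The chain thus covers $(4/27,E_2]$ exactly once.

\paragraph{Existence of extrema.}
Fix an attainable $E>4/27$, and take any sequence of black holes with this $E$. The bounds $1\le\psi_h\le4$ give $\alpha_p\psi_h^p\le8$. Along a subsequence, therefore, all $\alpha_p$ converge, $\psi_c$ converges, and $\psi_h\to\psi_0$. The functions $h$ then converge with all derivatives on compact subsets of $|\psi|<\psi_0$.

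Fatou's lemma gives $h(\psi_0)\le\psi_0^{3/2}$, so the limit is a black hole. By Eq.~\eqref{eq:tau}, the limit of $\psi_c$ is at most $\psi_0/e$. At that point $W=E>0$ and $W'=0$, so it is the exterior photon sphere of the limit. Thus $B$ converges to the value for the limiting black hole. Consequently $B$ attains its maximum and its minimum at fixed $E$.

\paragraph{The maximum.}
Suppose a maximizer has $\alpha_k>0$ for some $k\ge3$. By the implicit function theorem we may vary $(\alpha_2,\alpha_k)$ at fixed $E$, with tangent $\delta h=X^2-X^k$. This lowers $h$ at the original $\psi_h$, so the solution remains a black hole. It raises $B$, by Eq.~\eqref{eq:rule} applied to $-\delta h$. This is a contradiction. The maximizer is therefore Gauss--Bonnet, and in particular $E\le E_2$.

\paragraph{The minimum.}
Suppose a minimizer has $\alpha_i>0$ and $\alpha_k>0$ with $i\ge2$ and $k\ge i+2$. Choose $j$ strictly between $i$ and $k$. Vary these three couplings while keeping $E$, and the value of $h$ at the original $\psi_h$, fixed. The two constraints have independent gradients, proportional to $(1,1,1)$ and $(\tau^i,\tau^j,\tau^k)$. So there is a curve of black holes with tangent
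\[
\delta h=X^j-wX^i-(1-w)X^k,\qquad \tau^j=w\tau^i+(1-w)\tau^k,\qquad 0<w<1 .
\]
On the integers $p\ge2$, both $p$ and $p(p-1)$ are strictly concave functions of $\tau^p$. Indeed, their successive slopes are
\[
\frac{1}{\tau^p(\tau-1)}\qquad\text{and}\qquad\frac{2p}{\tau^p(\tau-1)},
\]
and both decrease because $\tau>e>\frac32$. Hence $\delta h'>0$ and $\delta h''>0$, and $B$ decreases by Eq.~\eqref{eq:rule}. This is again a contradiction.

A minimizer therefore has only two consecutive couplings, $\alpha_k>0$ and $\alpha_{k+1}\ge0$. Suppose that $h<\psi^{3/2}$ somewhere. Then a small variation at fixed $E$ with tangent $X^{k+1}-X^k$ keeps a horizon and lowers $B$. So $h$ must be tangent to $\psi^{3/2}$, and it is the member $h_\kappa$ with the given $E$.

\paragraph{Intermediate values.}
For each $\kappa'\in[2,\kappa]$ consider the black holes $\psi+c\,(h_{\kappa'}-\psi)$ with $0<c\le1$. Their $E$ increases strictly with $c$, from $4/27$ to $E[h_{\kappa'}]\ge E[h_\kappa]$. A unique $c$, continuous in $\kappa'$, therefore gives the prescribed $E$. This path joins the maximizer to the minimizer, so every value in Eq.~\eqref{eq:region} occurs.

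\paragraph{Global bounds.}
On the Gauss--Bonnet curve, both $B$ and
\[
M^2\lambda_\ph^2=\frac16\left(1-\frac{3}{\rho^2}\right)\frac{\rho-1}{\rho+3}
\]
increase with $\rho$. They are therefore largest for Schwarzschild. It remains to show that $B$ and $\lambda_\ph^2=EB$ increase with $\kappa$ along the chain.

Take $\delta h=X^{k+1}-\tau X^k$, as in Eq.~\eqref{eq:dk}. Then
\[
\delta h=-(\tau-1),\qquad \psi_c\,\delta h'=-(k\tau-k-1),\qquad \psi_c^2\,\delta h''=-\Delta,
\]
where $\Delta=k[(k-1)\tau-k-1]$. We claim that $\Delta>\tau-1$.

For $k\ge3$ we have $\Delta\ge6\tau-12$, and the claim follows from $\tau>e$. For $k=2$ the claim is $\tau>5$. In that case $\frac43\le z\le2$, and at $\psi=z^2/5$ Eq.~\eqref{eq:chain} gives $h=z^2(16+7z)/125$ and $h'=(16+27z)/50$. At this point
\[
125000\left(\tfrac{27}{8}h-h'^3\right)=3942z^3+19008z^2-20736z-4096>0 .
\]
So $W'(\psi_h/5)<0$, which means $\tau>5$.

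Next, $\delta h'<0$ and
\[
\psi_c\left(\delta h'-\frac{\delta h}{2u^2}\right)=1-\left(k-\frac q2\right)(\tau-1)<0,
\]
so $\delta\psi_c<0$. Equation~\eqref{eq:var} now gives $\delta B\ge4u\Delta/(3\psi_c^2)>0$. Using Eq.~\eqref{eq:tau},
\[
\delta(EB)\ge\frac{2}{3u}\left[\frac{2(1-q)}{q^2}\,\Delta-B(\tau-1)\right]>0 .
\]
Both quantities are therefore smallest at $\kappa=2$. Evaluating Eq.~\eqref{eq:GB} at $\rho=\rho_0$ and $\rho=3$ gives Eq.~\eqref{eq:bounds}. This completes the proof.

\medskip
In decimal form, $R_\sh/M$ lies between about $4.69$ and $5.20$, $M\lambda_\ph$ between $0.141$ and $0.192$, and $\bar a$ between $1$ and $1.51$. No choice of nonnegative couplings makes the eikonal modes decay faster than in general relativity. The faster decay found at small coupling for $(\mu,\nu)=(3,1)$ in Ref.~\cite{Dubinsky} is consistent with this. That model has $h=\psi+3\alpha^{1/3}\psi^{4/3}+\dots$ and lies outside the class \eqref{eq:tower}.

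\section{Conclusion}

In quasi-topological gravity the shadow--mass relation is Legendre dual to the function that defines the theory. It determines the damping rate, all orders of the large-$\ell$ expansion and the exact deflection angle. For the Fan--Wang family this gives closed formulas over the whole black-hole range. For nonnegative couplings we found the exact region occupied by shadow size and eikonal damping. A static black hole outside that region would exclude every such tower at once. The derivation of Section~3.1 applies unchanged in $D$ dimensions, with $h=m/r^{D-1}$, $s=m^{-2/(D-1)}$ and $H=h^{2/(D-1)}$.

The results on photon spheres, shadows and lensing are exact. The QNM expansion is asymptotic at fixed overtone number, and we give no error bound at finite $\ell$. It concerns minimally coupled test fields, since gravitational perturbations in higher-curvature theories need not follow null geodesics \cite{KonoplyaStuchlik}. We have neither imposed dynamical stability nor included rotation. The mass derivatives also require black holes of different masses in the same theory, so the laws of Sections~5 and 6 apply to a population rather than to a single source.

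\end{document}
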